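# A 3-Approximation Algorithm for Unrelated Machines with Resource-Dependent Processing Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider makespan minimization on unrelated parallel machines that share one renewable resource. The processing time of a job depends on its machine and on the amount of resource it receives. The problem is NP-hard to approximate within a factor below 3/2. The best known ratio, 3.75, is due to Grigoriev, Sviridenko and Uetz (2007).

We give a deterministic 3-approximation algorithm and show that the integrality gap of the natural LP relaxation is exactly 3. Both results rest on a structural theorem. Suppose that machines and resource amounts are fixed, every machine has load at most $L$, and the total resource consumption equals at most $A\le L/2$ time units of the full resource. Then there is a schedule of length $L+A$, and this bound is best possible. Our schedule reserves a share of the resource for each machine and distributes the rest greedily from both ends of the time horizon.

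## 1 Introduction

Scheduling on unrelated machines and scheduling under resource constraints are two classical topics in approximation algorithms. In this paper, we consider their combination, *Unrelated Machine Scheduling with Resource-Dependent Processing Times* (URS).

We are given $n$ jobs, a set of machines, and $k\ge1$ units of a renewable resource. Each job has a non-empty list of *modes*. A mode $\mu$ specifies a machine $i_\mu$, a number $s_\mu\in\{0,\dots,k\}$ of resource units, and a positive integer processing time $p_\mu$. We call $d_\mu=s_\mu/k$ its *demand*. A *schedule* selects a mode and a start time for each job, and jobs run without interruption. It is *feasible* if, at every time, each machine processes at most one job and the demands of the running jobs sum to at most 1. The objective is to minimize the *makespan*, the time at which the last job ends. We denote the optimum by $\mathrm{OPT}$.

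The usual formulation [3] gives each job $j$ a processing time $p_{ijs}$ for every machine $i$ and amount $s$, non-increasing in $s$. We do not need this monotonicity. The resource may represent workers who can be moved between production lines, or a power budget shared by processors whose speed depends on the power they draw.

If all demands are zero, URS becomes makespan minimization on unrelated machines. Lenstra, Shmoys and Tardos [9] gave a 2-approximation for that problem and showed that ratios below 3/2 are impossible unless P = NP. For URS, the first constant ratio was $4+2\sqrt2$ [2]. It was improved to 4 [3, 8] and then to 3.75 [3]. To the best of our knowledge, there has been no improvement since. All these algorithms round an assignment LP and then schedule the jobs greedily. This leaves open how much of the loss is inherent in the LP.

### 1.1 Our main result and technical contribution

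Our main result is the following.

**Theorem 1.1.** *There is a deterministic polynomial-time 3-approximation algorithm for URS.*

The main ingredient concerns instances in which every job has a single mode, with processing time $p_j$ and demand $d_j$. We call these *fixed instances*. The *load* of a machine is the total processing time of its jobs. The *area* of the instance is $\sum_j p_jd_j$.

**Theorem 1.2.** *Let $L\ge 2A>0$. Every fixed instance with all loads at most $L$ and area at most $A$ has a feasible schedule of makespan at most $L+A$. Such a schedule can be computed in polynomial time.*

LP rounding supplies a fixed instance with $L=2\,\mathrm{OPT}$ and $A=\mathrm{OPT}$. The list scheduling analysis behind the ratio 4 gives $L+2A$, and Theorem 1.2 removes the factor 2 from the area term. Nothing further can be gained from this relaxation, which we state in Section 6.

**Theorem 1.3.** *The integrality gap of the assignment LP for URS is exactly 3. Moreover, for all $L\ge2A>0$, the bound $L+A$ in Theorem 1.2 cannot be decreased.*

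Thus we determine the strength of the LP. We do not determine the best possible approximation ratio for URS, which remains between 3/2 and 3.

**Key scheduling procedures.** Consider many machines, each with one very short job of demand slightly above 1/2 and one job of length almost $L$ and demand zero. The short jobs must run one after another, for a total time of almost $2A$. If every machine starts with its short job, the makespan is close to $L+2A$. If half of the machines start with the short job and the others end with it, the makespan is at most $L+A$. So we should use both ends of the time horizon.

The difficulty is that the long jobs generally have positive demands. A machine that starts at one end then runs into the congested period at the other end, and machines cannot afford to wait there. We resolve this with two procedures.

The *Reservation Lemma* gives each machine a permanent share of the resource. After this, only jobs of total length at most $A$ on each machine need anything extra. Reserving a total share $\beta$ leaves capacity $1-\beta$, but it also leaves an area of at most $(1-\beta)A$ to be scheduled. The ratio of area to capacity therefore does not increase.

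The *One-Sided Lemma* starts machines greedily from one end of the horizon. It bounds their idle times by the length of a period in which more than half of the remaining capacity is in use. We apply it once from each end.

### 1.2 Related work

Several special cases of URS have been studied. When jobs are preassigned to machines but the resource amounts remain to be chosen, Grigoriev and Uetz [4] gave a $(3+\varepsilon)$-approximation. For identical machines, Kellerer [7] gave a $(3.5+\varepsilon)$-approximation, and Jansen, Maack and Rau [5] gave asymptotic approximation schemes. For identical machines and fixed resource amounts, the analysis of list scheduling goes back to Garey and Graham [1]. Jansen and Rau [6] obtained the essentially tight ratio $3/2+\varepsilon$ in that setting.

If each machine has only one job, a fixed instance is an instance of parallel task scheduling. In this case the bound $L+A$ follows from Steinberg's rectangle packing theorem [13], even for $L\ge A$. That theorem does not apply when several jobs share a machine, because it does not keep them apart in time.

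Some elements of our construction have precedents in strip packing. Sleator [12] first stacks the rectangles that are wider than half the strip and then exploits half-full regions. Schiermeyer's Reverse-Fit algorithm [10] packs from opposite sides. Our LP and its rounding are not new. They follow [3, 8] and the generalized assignment algorithm of Shmoys and Tardos [11].

### 1.3 Preliminaries

**Notation.** A job that starts at time $s$ runs during $[s,s+p_j)$. A schedule is *machine-feasible* if no two jobs on the same machine overlap. The *idle time* of a machine is the time during which it processes no job, counted from time 0 until its last job ends.

For a fixed instance, we order the jobs of each machine by non-increasing demand, breaking ties once and for all. We call this the *canonical order*. The *profile* $f_i(t)$ of machine $i$ is the demand of the job running at time $t$ when $i$ processes its jobs in canonical order from time 0 without idling. After the last job, $f_i(t)=0$. Thus $f_i$ is a non-increasing, right-continuous step function, and the area of the instance is $\sum_i\int_0^\infty f_i(t)\,dt$.

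**Mirroring.** To *mirror* a schedule contained in $[0,C)$, we move each job from $[s,s+p_j)$ to $[C-s-p_j,\,C-s)$. This preserves machine-feasibility and any bound on the resource consumption that holds at all times.

## 2 Key scheduling procedures

In this section, we describe and analyze the two procedures used to prove Theorem 1.2.

### 2.1 Reservation Lemma

Consider a fixed instance with area at most $A$. We reserve the share $b_i:=f_i(A)$ for machine $i$. The *residual capacity* and the *excess* of a job $j$ on machine $i$ are

$$H:=1-\sum_i b_i,\qquad e_j:=\max\{d_j-b_i,\,0\}.$$

The *usage* of a schedule at time $t$ is the total excess of the jobs running at $t$. Excesses are non-increasing along the canonical order.

**Lemma 2.1 (Reservation Lemma).**

1. *On each machine, the jobs with positive excess form a prefix of the canonical order and have total processing time at most $A$.*
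2. *We have $\sum_j p_je_j\le HA$. In particular, $H\ge0$.*
3. *A machine-feasible schedule of any subset of the jobs is feasible if its usage never exceeds $H$.*

*Proof.* Process machine $i$ in canonical order from time 0 without idling. Since $f_i(t)\le b_i$ for $t\ge A$, every job with $d_j>b_i$ ends by time $A$. This proves (1).

We also have $f_i(t)\ge b_i$ for $t<A$. Together with (1), this gives

$$\int_0^A f_i(t)\,dt=Ab_i+\sum_{j\text{ on }i}p_je_j .$$

Summed over all machines, the left-hand side is at most $A$. Hence $\sum_jp_je_j\le A\bigl(1-\sum_ib_i\bigr)=HA$, which is (2).

Finally, a job $j$ on machine $i$ satisfies $d_j\le b_i+e_j$. At most one job runs on each machine at any time. The total demand is therefore at most $\sum_ib_i+H=1$, which proves (3). ∎

### 2.2 One-Sided Lemma

Now suppose that $H>0$, and consider a set of jobs with $e_j\le H$. We call a job *large* if $e_j>H/2$. Let $q_i$ be the total processing time of the large jobs on machine $i$. Number the machines $1,\dots,m$ so that

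$$q_1\ge q_2\ge\dots\ge q_m,$$

and write $Q_r=q_1+\dots+q_r$, with $Q_0=0$.

The *remainder* of machine $i$ is the sequence of its other jobs in canonical order. Let $g_i(t)$ be the excess of the job running at time $t$ when this remainder is processed from time 0 without idling. After its last job, $g_i(t)=0$. The function $g_i$ is non-increasing on $[0,\infty)$ and at most $H/2$.

The following algorithm first runs the large jobs one at a time. It then starts the remainders in order, each as soon as at most half of the residual capacity is in use.

**Algorithm 1 (One-Sided Scheduling).**

1. Set $\sigma_1=0$. For $r=1,\dots,m$, define
$$G_r(t)=\sum_{i\le r}g_i(t-\sigma_i)\quad(t\ge\sigma_r),\qquad \sigma_{r+1}=\min\{t\ge\sigma_r: G_r(t)\le H/2\}.$$
2. For $r=1,\dots,m$, define the schedule $S_r$ of machines $1,\dots,r$ as follows. Run their large jobs consecutively in $[0,Q_r)$, machine by machine and in canonical order. Run the remainder of each machine $i\le r$ without idling from time $Q_r+\sigma_i$.
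3. Set $y_0=0$ and $y_r=Q_r+\sigma_{r+1}$ for $r\ge1$.

The minimum in Step 1 exists because $G_r$ is a right-continuous step function that is eventually zero. Each $S_r$ is machine-feasible and processes every machine in canonical order. Also, $y_0\le y_1\le\dots\le y_m$.

**Lemma 2.2 (One-Sided Lemma).** *For every $r\in\{1,\dots,m\}$, the following hold.*

1. *The usage of $S_r$ is always at most $H$. It is greater than $H/2$ on $[0,y_r)$ and at most $H/2$ on $[y_r,\infty)$.*
2. *We have $y_r\le\frac2H\sum_j p_je_j$, where the sum is over the jobs of machines $1,\dots,r$.*
3. *Every machine has idle time at most $y_{r-1}$ in $S_r$.*

*Proof.* At each time in $[0,Q_r)$, exactly one large job runs, so the usage lies in $(H/2,H]$.

Each function $G_i$ is non-increasing on $[\sigma_i,\infty)$. We have $G_1(\sigma_1)\le H/2$. For $i\ge2$, the definition of $\sigma_i$ gives

$$G_i(\sigma_i)=G_{i-1}(\sigma_i)+g_i(0)\le H/2+H/2=H.$$

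For $i\le r$ and $t\in[\sigma_i,\sigma_{i+1})$, the usage of $S_r$ at time $Q_r+t$ equals $G_i(t)$. This is at most $H$, and it exceeds $H/2$ by the definition of $\sigma_{i+1}$. For $t\ge\sigma_{r+1}$, the usage at time $Q_r+t$ equals $G_r(t)\le H/2$. This proves (1). Integrating the usage over $[0,y_r)$ gives (2).

For (3), machine $i\le r$ works for $q_i$ time units before time $Q_r+\sigma_i$. After that time, it does not idle until it has finished. Since $q_i\ge q_r$ and $\sigma_i\le\sigma_r$, its idle time is at most

$$Q_r+\sigma_i-q_i\le Q_r-q_r+\sigma_r=y_{r-1}.\qquad ∎$$

It matters that (3) has $y_{r-1}$ rather than $y_r$. It allows us to include the machine that takes the congested period past a given threshold while keeping all idle times within that threshold.

## 3 Paper overview

### 3.1 Algorithm outline

We find the smallest integer $T$ for which the assignment LP is feasible, so that $T\le\mathrm{OPT}$. Rounding selects one mode for each job such that all loads are at most $2T$ and the area is at most $T$. Theorem 1.2 then gives a schedule of length at most $3T$. The details are in Section 6, and the matching lower bounds are in Section 7.

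### 3.2 Outline of the proof of Theorem 1.2

After reserving the shares $b_i$, we distinguish two kinds of jobs.

**(i) Jobs whose excess is greater than $H$.** These jobs do not fit next to the reservations, so we run them alone at the start. If they take time $w$, they account for at least $Hw$ of the total $\sum_jp_je_j\le HA$. This leaves at most $Hz$ for the other jobs, where $z=A-w$. We treat this step in Section 5.

**(ii) Jobs whose excess is at most $H$.** We schedule these jobs within time $L+z$. Machines are added to a forward schedule until its congested period is longer than $z$. The other machines are scheduled backward from the end. Since each machine needs residual capacity for at most $A$ time units, neither group uses residual capacity during the other's congested period. We prove this in Section 4.

## 4 Every excess is at most the residual capacity

Throughout this section, we consider a fixed instance as in Theorem 1.2, with excesses and residual capacity as defined in Section 2.1.

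**Lemma 4.1.** *Let $H>0$ and $0\le z\le A$. Let $J'$ be a set of jobs such that $e_j\le H$ for all $j\in J'$ and $\sum_{j\in J'}p_je_j\le Hz$. Then $J'$ has a feasible schedule of makespan at most $L+z$.*

*Proof.* By Lemma 2.1(3), it suffices to find a machine-feasible schedule with usage at most $H$. We apply Algorithm 1 to $J'$ and distinguish two cases.

If $y_{m-1}\le z$, we take $S_m$. By Lemma 2.2, its usage is at most $H$ and every machine has idle time at most $z$. Its makespan is therefore at most $L+z$.

Otherwise, let $r<m$ be the smallest index with $y_r>z$, and put $y=y_r$. Then $r\ge1$ and $y_{r-1}\le z$. We use $S_r$ as the *forward schedule* for machines $1,\dots,r$.

Next, apply Algorithm 1 separately to machines $r+1,\dots,m$. Let $S'$ be the resulting schedule of all these machines, and let $y'$ be the last value defined in Step 3. Adding the bounds of Lemma 2.2(2) for the two groups gives

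$$y+y'\le 2z,\qquad\text{and hence}\qquad y'<z. \tag{1}$$

By Lemma 2.2(3), all idle times are at most $z$ in $S_r$ and at most $y'$ in $S'$. Both schedules therefore end by $C:=L+z$. We mirror $S'$ in $[0,C)$ and call the result the *backward schedule*. The two schedules use different machines, so their union is machine-feasible.

It remains to bound the usage of the union. By Lemma 2.1(1), the jobs with positive excess come first on each machine and take at most $A$ time units. Combining this with the idle-time bounds and Lemma 2.2(1), we obtain:

- The forward schedule has usage at most $H$ everywhere, at most $H/2$ on $[y,C)$, and zero on $[z+A,\,C)$.
- The backward schedule has usage at most $H$ everywhere, at most $H/2$ on $[0,\,C-y')$, and zero on $[0,\,C-y'-A)$.

Since $L\ge2A$ and $z\le A$, we have $L\ge A+z$. Together with (1), this yields

$$y\le 2z-y'\le C-y'-A\qquad\text{and}\qquad z+A\le L\le C-y'. \tag{2}$$

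We now consider three segments.

- **$[0,y)$.** By the first inequality chain in (2), the backward schedule has usage zero. The total usage is at most $H$.
- **$[y,\,C-y')$.** Each schedule has usage at most $H/2$. The total usage is at most $H$.
- **$[C-y',\,C)$.** By the second inequality chain in (2), the forward schedule has usage zero. The total usage is at most $H$.

These segments cover $[0,C)$, which concludes the proof. ∎

## 5 Proof of the structural theorem

*Proof of Theorem 1.2.* Define the reservations, the excesses and $H$ as in Section 2.1.

If $H=0$, then every excess is zero by Lemma 2.1(2). We start all machines at time 0 and run them without idling. This is feasible by Lemma 2.1(3), and the makespan is at most $L$.

Suppose that $H>0$. Let $B$ be the set of jobs with $e_j>H$, and let $w=\sum_{j\in B}p_j$. Lemma 2.1(2) gives

$$Hw\le\sum_{j\in B}p_je_j\le HA,$$

so $z:=A-w$ lies in $[0,A]$. The set $J'$ of all other jobs satisfies

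$$\sum_{j\in J'}p_je_j\le HA-Hw=Hz.$$

We run the jobs of $B$ one at a time during $[0,w)$, with nothing else running. This is feasible because every demand is at most 1. From time $w$ on, we run the schedule for $J'$ given by Lemma 4.1. The makespan is at most $w+L+z=L+A$.

The construction consists of sorting and at most two applications of Algorithm 1. Each $G_r$ has at most $n$ downward steps, all at job completion times, so each $\sigma_{r+1}$ can be found by scanning them. The running time is therefore polynomial. ∎

## 6 The 3-approximation algorithm

For a target $T$, the *assignment LP* has a variable $x_{j\mu}\ge0$ for every job $j$ and every mode $\mu$ of $j$ with $p_\mu\le T$. Its constraints are

$$
\begin{aligned}
\sum_\mu x_{j\mu}&=1 &&\text{for every job } j,\\
\sum_j\ \sum_{\mu:\,i_\mu=i}p_\mu x_{j\mu}&\le T &&\text{for every machine } i,\\
\sum_j\sum_\mu p_\mu d_\mu x_{j\mu}&\le T.
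\end{aligned}
$$

We denote this system by $\mathrm{LP}(T)$. The modes of any feasible schedule of makespan at most $T$ give a solution. The *integrality gap* is the supremum, over all instances, of $\mathrm{OPT}/T^*$, where $T^*$ is the least value for which $\mathrm{LP}(T^*)$ is feasible.

The following rounding lemma is known [3, 8, 11]. We include the argument of Shmoys and Tardos, adapted to modes.

**Lemma 6.1.** *Given a solution of $\mathrm{LP}(T)$, one can select in polynomial time a mode for each job such that all loads are at most $2T$ and the area is at most $T$.*

*Proof.* For each machine $i$, sort its positive variables by non-increasing processing time. Lay them out from 0 as consecutive intervals of lengths $x_{j\mu}$. Call $[h-1,h)$ the $h$-th *slot* of $i$.

We build a bipartite multigraph between jobs and slots. Whenever the interval of $x_{j\mu}$ meets a slot in positive length, we join $j$ to that slot by an edge with label $\mu$ and cost $p_\mu d_\mu$. The lengths of these intersections form a fractional matching that covers every job and has cost at most $T$. By integrality of the bipartite matching polytope, there is a matching that covers every job and has cost at most $T$. We compute one and select the modes labeling its edges. The area equals the cost of the matching.

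Now fix a machine. The job matched to its first slot has processing time at most $T$. If a job is matched to slot $h\ge2$, then slot $h-1$ is completely filled by variables whose processing times are at least that of the job. The job's processing time is thus at most the contribution of slot $h-1$ to the fractional load. Summing over all slots, the load is at most $T+T$. ∎

**Algorithm 2 (3-Approximation).**

1. Find the smallest positive integer $T$ for which $\mathrm{LP}(T)$ is feasible.
2. Select modes using Lemma 6.1.
3. Schedule the resulting fixed instance using Theorem 1.2 with $L=2T$ and $A=T$.

*Proof of Theorem 1.1.* Feasibility of $\mathrm{LP}(T)$ is monotone in $T$. The LP is feasible when $T$ is the sum over all jobs of their smallest processing times. Hence Step 1 takes polynomial time by binary search.

The processing times are integers, so rounding all start times down preserves feasibility. Thus $\mathrm{OPT}$ is an integer and $T\le\mathrm{OPT}$. The returned schedule has makespan at most $L+A=3T\le3\,\mathrm{OPT}$. ∎

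We record two extensions. The first interpolates between our ratio and the ratio 2 of [9].

**Corollary 6.2.** *Let $\rho\ge1$ be rational. If the algorithm may use $\rho k$ resource units, it can achieve makespan $(2+1/\rho)\,\mathrm{OPT}$, where $\mathrm{OPT}$ refers to $k$ units.*

*Proof.* After Step 2, divide all demands by $\rho$. Then apply Theorem 1.2 with $L=2T$ and $A=T/\rho$. ∎

**Corollary 6.3.** *Suppose that $k$ is given in binary and the integers $p_{ijs}$, non-increasing in $s$, can be evaluated in polynomial time. Then, for every $\varepsilon>0$, there is a $(3+\varepsilon)$-approximation algorithm whose running time is polynomial in the input size and $1/\varepsilon$.*

*Proof.* Let $\alpha=1+\varepsilon/3$. For each machine $i$, job $j$ and integer $0\le h\le\lceil\log_\alpha p_{ij0}\rceil$, keep only the mode with the smallest $s$ such that $p_{ijs}\le\alpha^h$, if there is one. Binary search finds these polynomially many modes.

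Every original mode can be replaced by a retained mode on the same machine, with no larger demand and at most $\alpha$ times the processing time. Stretching an optimal schedule by $\alpha$ shows that the optimum increases by at most this factor. Now apply Theorem 1.1. ∎

## 7 Matching lower bounds

*Proof of Theorem 1.3.* Lemma 6.1 and Theorem 1.2, applied to $T^*$, show that the integrality gap is at most 3.

For the lower bound, we add one job to the standard gap instance for unrelated machines. Let $m\ge2$. There are $m+1$ machines, $k=m^2$ resource units, and the following jobs.

- For each $i\le m$, one job runs only on machine $i$. It takes time $m-1$ and needs one unit.
- One *flexible* job may run on any machine $i\le m$. It takes time $m$ and needs one unit.
- One *blocking* job runs only on machine $m+1$. It takes time $m-1$ and needs all $k$ units.

Assign a $1/m$ fraction of the flexible job to each of the first $m$ machines. All fractional loads are then at most $m$, and the area is

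$$\frac{m(m-1)+m}{m^2}+(m-1)=m.$$

Hence $\mathrm{LP}(m)$ is feasible. In any schedule, the machine that receives the flexible job works for $2m-1$ time units. It cannot work while the blocking job runs. Therefore $\mathrm{OPT}\ge3m-2$, and the gap is at least $3-2/m$.

This instance can also be written in the monotone formulation of [3]. Additional resource units leave the processing time unchanged, and all excluded choices get processing time $3m$.

For the second statement, let $0<\eta<A$ and take two machines with one job each. The first job has length $A-\eta$ and demand 1. The second has length $L$ and demand $\eta/L$. Both loads are at most $L$, and the area is $A$. The two jobs cannot overlap, so the makespan is at least $L+A-\eta$. Letting $\eta$ tend to zero completes the proof. ∎

In the gap instance, the jobs with demand above 1/2 have total processing time less than $m$. The gap therefore remains 3 if one adds the valid constraint that such jobs have total processing time at most $T$. A ratio below 3 requires a stronger lower bound on $\mathrm{OPT}$.
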